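\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\RR}{\mathbb R}
\newcommand{\E}{\mathbf E}
\newcommand{\F}{\mathbf F}
\newcommand{\G}{\mathbf G}
\newcommand{\Hm}{\mathbf H}
\newcommand{\Y}{\mathbf Y}
\newcommand{\hF}{\widehat{\mathbf F}}
\newcommand{\bxi}{\boldsymbol\xi}
\newcommand{\txi}{\widetilde{\boldsymbol\xi}}
\newcommand{\be}{\boldsymbol e}
\newcommand{\bS}{\boldsymbol\Sigma}
\newcommand{\calF}{\mathcal F}
\newcommand{\calR}{\mathcal R}
\newcommand{\KL}{D_{\rm KL}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\arsinh}{arsinh}

\title{Exponential weights in multivariate regression:\\
a proof of the sharp risk bound by flipping one sign}
\author{Claude}
\date{Autonomous unpublished manuscript}

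\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Dalalyan's sharp oracle inequality for the exponentially
weighted aggregate in multivariate regression with fixed design and bounded,
sign-symmetric, possibly dependent noise. The proof reverses the sign of one noise
vector and compares the two resulting posteriors by the inequality of arithmetic and
geometric means. It involves no auxiliary noise, no differentiation and no passage to
the limit, and it allows lower temperatures than the original one. A variant of the
argument shows that symmetry can be replaced by conditional centering. Finally, a
two-point example shows that our condition on the temperature is asymptotically exact
when the aggregated set has a large diameter.
\end{abstract}

\section{Introduction}

This paper offers an elementary explanation of why the exponentially weighted aggregate
(EWA) satisfies an oracle inequality with leading constant one in regression with fixed
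design. Our target is the main result of \citet[Theorem~1]{Dal18}. It concerns
$K$-dimensional labels and bounded noise vectors that may be dependent, as long as their
joint law is invariant under changes of their signs.

The difficulty in such results is to bound the covariance between the noise and the
estimator by the variance of the posterior. For Gaussian noise, integration by parts does
this \citep{LB06}. For bounded symmetric noise, \citet{Dal18} builds a random perturbation
which, added to the noise, has the effect of dilating its law. He then differentiates a
log-partition function with respect to the dilation parameter. The simplest later treatment
that we know of, \citep{Dal22}, still needs this coupling, together with a Bernstein-type
bound on its exponential moments and a limit in which the dilation vanishes.

We show that these tools are unnecessary. Reversing the sign of one noise vector preserves
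the law of the data and multiplies the posterior by a bounded exponential factor. Under
such a change, the posterior mean moves by at most a multiple of the posterior variance.
This last fact, Lemma~\ref{lem:tilt}, is proved in two displays. The outcome is
Theorem~\ref{th:1}, which contains both claims of \citet[Theorem~1]{Dal18} with their
original constants.

Two further results come at little cost. They are not needed for Theorem~\ref{th:1}. If the
noise vector is resampled instead of being flipped, symmetry can be dropped; this is
Theorem~\ref{th:2}, which also covers the second theorem of \citet{Dal18}.
Proposition~\ref{prop:1} shows that the temperature has to grow with the diameter of the
aggregated set, at exactly the rate given by our proof. This answers in the negative a
question raised in \citep[Section~3.2]{Dal18}.

\paragraph{Notation}
We write $[n]=\{1,\ldots,n\}$. The $i$th column of a matrix $\F$ is $\F_i$. The Frobenius
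inner product and norm are $\langle\cdot,\cdot\rangle$ and $\|\cdot\|_F$, and $\|\cdot\|$ is
the spectral norm. The vector $\mathbf 1_K\in\RR^K$ has all entries equal to one, and
$\be_1,\be_2,\ldots$ are the canonical basis vectors. The mean and the variance of a real
function $U$ under a probability measure $P$ are $P(U)$ and $\Var_P(U)$. Statements of
\citep{Dal18} are numbered as in the arXiv version of June 2018.

\section{The model and the aggregate}

\subsection{Regression with vector labels}

The data form a $K\times n$ matrix $\Y=\F^*+\bxi$, where $\F^*$ is deterministic and
$\E[\bxi]=\mathbf 0$. Estimators of $\F^*$ are compared through the loss
$\ell_n(\F,\F^*)=\|\F-\F^*\|_F^2/n$. We are given a Borel set
$\calF\subset\RR^{K\times n}$ of candidates, which need not contain $\F^*$.

\medskip\noindent
\textbf{Assumption C$(B_\xi,L)$.} \emph{The constants $B_\xi,L\in(0,\infty)$ are such that,
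for all $i\in[n]$ and all $\F,\F'\in\calF$,}
\[
\|\bxi_i\|_2^2\le KB_\xi^2\quad\text{almost surely},\qquad
\|\F_i-\F_i'\|_2^2\le KL^2 .
\]
\citet{Dal18} formally permits infinite constants, but his Theorem~1 then admits no finite
temperature, so nothing is lost by excluding them.

\subsection{Exponential weights}

For a prior probability $\pi_0$ on $\calF$ and a temperature $\tau>0$, the posterior and the
EWA are
\[
\pi_n(d\F)\propto\exp\Big\{-\frac{\ell_n(\F,\Y)}{2\tau}\Big\}\,\pi_0(d\F),\qquad
\hF=\int_\calF\F\,\pi_n(d\F).
\]
The risk bounds involve the posterior variance and the oracle risk,
\[
V=\int_\calF\ell_n(\F,\hF)\,\pi_n(d\F),\qquad
\calR_\tau=\inf_p\Big\{\int_\calF\ell_n(\F,\F^*)\,p(d\F)+2\tau\KL(p\,\|\,\pi_0)\Big\},
\]
where $p$ ranges over the probability measures on $\calF$. Both $\hF$ and $V$ are continuous
functions of $\bxi$. The noise being bounded throughout the paper, they are bounded random
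variables.

\section{Risk bounds}

This section contains the statements and their discussion. The two theorems are proved in
Section~\ref{sec:proofs} and the proposition in Appendix~\ref{app:A}.

\subsection{Bounds under symmetry}

\begin{theorem}\label{th:1}
Let Assumption C$(B_\xi,L)$ hold, and let $[s_1\bxi_1,\ldots,s_n\bxi_n]$ have the same law
as $\bxi$ for every $s\in\{\pm1\}^n$. Then, for every $\tau>0$,
\begin{equation}\label{eq:main}
\E[\ell_n(\hF,\F^*)]\le\calR_\tau-(1-\kappa)\,\E[V],\qquad\text{where}\quad
\kappa=\frac{2B_\xi}{L}\sinh\Big(\frac{KB_\xi L}{n\tau}\Big).
\end{equation}
In particular,
\begin{align}
\E[\ell_n(\hF,\F^*)]&\le\calR_\tau
&&\text{if }\ \tau\ge (KB_\xi/n)(2L\vee3B_\xi),\label{eq:a}\\
\E[\ell_n(\hF,\F^*)]&\le\calR_\tau-\tfrac12\,\E[V]
&&\text{if }\ \tau\ge (KB_\xi/n)(2L\vee6B_\xi).\label{eq:b}
\end{align}
\end{theorem}

Claims \eqref{eq:a} and \eqref{eq:b} are precisely Theorem~1 of \citet{Dal18}. Inequality
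\eqref{eq:main} says more: the sharp bound $\E[\ell_n(\hF,\F^*)]\le\calR_\tau$ holds as soon as
\begin{equation}\label{eq:taustar}
\tau\ge\tau^*:=\frac{KB_\xi L}{n\,\arsinh(L/2B_\xi)} .
\end{equation}
This threshold tends to $2KB_\xi^2/n$ when $L\to0$. For large $L/B_\xi$, it is smaller than
the threshold in \eqref{eq:a} by a factor of about $2\log(L/B_\xi)$.

\subsection{Bounds without symmetry}

In the next result the noise is split into pieces, each of which is centered given the
others. The pieces can be the columns of $\bxi$, but other choices are useful.

\begin{theorem}\label{th:2}
Let $\bxi=\bxi^{(1)}+\cdots+\bxi^{(m)}$ be a sum of random $K\times n$ matrices. Suppose
that there are constants $b,v>0$ and deterministic seminorms $N_1,\ldots,N_m$ on
$\RR^{K\times n}$ such that
\begin{itemize}\itemsep=0pt
\item[{\rm D1.}] $\E[\bxi^{(k)}\mid\bxi^{(l)},\,l\ne k]=\mathbf 0$ for every $k$;
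\item[{\rm D2.}] almost surely, $|\langle\bxi^{(k)},\Hm\rangle|\le N_k(\Hm)$ for every $k$
and every $\Hm$;
\item[{\rm D3.}] $\sum_kN_k(\Hm)^2\le v\|\Hm\|_F^2$ for every $\Hm$, and
$N_k(\F-\F')\le b$ for every $k$ and all $\F,\F'\in\calF$.
\end{itemize}
Then, for every $\tau>0$, the inequality in \eqref{eq:main} holds with
$\kappa=(2v/b)\sinh(b/n\tau)$. In particular, the bound in \eqref{eq:a} holds if
$n\tau\ge2b\vee3v$, and the bound in \eqref{eq:b} holds if $n\tau\ge2b\vee6v$.
\end{theorem}

Under Assumption C$(B_\xi,L)$, one can take $\bxi^{(i)}=\bxi_i\be_i^\top$,
$N_i(\Hm)=\sqrt K B_\xi\|\Hm_i\|_2$, $v=KB_\xi^2$ and $b=KB_\xi L$. Theorem~\ref{th:1}
therefore stays true, with the same constants, when symmetry is weakened to
$\E[\bxi_i\mid\bxi_j,\,j\ne i]=\mathbf 0$ for all $i$. This includes all independent,
centered and bounded noise vectors.

Consider now the setting of \citet[Theorem~2]{Dal18}. There $\bxi=\bS^{1/2}\bar\bxi$ with
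$\bS\succeq0$, the rows of $\bar\bxi$ are independent, the law of each row is invariant under
changes of the signs of its entries, $|\bar\xi_{j,i}|\le\bar B_\xi$, and
$\|\bS^{1/2}(\F_i-\F_i')\|_\infty\le\bar L$ on $\calF$. Each entry of $\bar\bxi$ is then
centered given all the others, and D1--D3 hold with
\[
\bxi^{(j,i)}=\bar\xi_{j,i}\,\bS^{1/2}\be_j\be_i^\top,\quad
N_{j,i}(\Hm)=\bar B_\xi\,|(\bS^{1/2}\Hm)_{j,i}|,\quad
v=\bar B_\xi^2\|\bS\|,\quad b=\bar B_\xi\bar L .
\]
We recover the thresholds $(\bar B_\xi/n)(2\bar L\vee3\|\bS\|\bar B_\xi)$ and
$(\bar B_\xi/n)(2\bar L\vee6\|\bS\|\bar B_\xi)$ of that theorem.\footnote{The second threshold
is printed there without the factor $\|\bS\|$. The proof given there yields the version with
this factor.}

\subsection{The role of the diameter}

The dependence of \eqref{eq:taustar} on $L$ is not an artifact of the method.

\begin{proposition}\label{prop:1}
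For every $\varepsilon\in(0,1/2)$ there is $\rho_\varepsilon>1$ with the following property.
For all $K,n\ge1$ and all $B_\xi,L$ with $L/B_\xi\ge\rho_\varepsilon$, there is a model
satisfying the assumptions of Theorem~\ref{th:1}, with iid noise vectors and a uniform prior
on two matrices, in which
\[
\E[\ell_n(\hF,\F^*)]\ge\calR_\tau+\frac{\varepsilon KB_\xi L}{2n}
\qquad\text{for every}\quad
\tau\le(1-2\varepsilon)\,\frac{KB_\xi L}{n\log(L/B_\xi)} .
\]
\end{proposition}

Since $\arsinh(\rho/2)\sim\log\rho$ as $\rho\to\infty$, the threshold $\tau^*$ is
asymptotically exact, constant included. For $K=B_\xi=1$ the noise in the example is iid
Rademacher. Letting $L$ grow, we see that for this noise there is no temperature at which the
sharp bound holds for all priors. Hence the bound does not extend to discrete noise and
unbounded $\calF$, a possibility left open in \citep[Section~3.2]{Dal18}.

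\subsection{Relation to earlier work}

Sharp bounds of this form originate with \citet{LB06} for Gaussian noise. They were carried
over to other noise laws by \citet{DT07,DT08}, and to dependent vector-valued noise by
\citet{Dal18}. The closest proof is that of \citet{Dal22}. The first step of our proof, the
reduction to a covariance, is the standard one and is taken from there. What is new is the
bound on this covariance. The theorem of \citet{Dal22} requires a perturbation with
conditionally independent entries. It applies to independent asymmetric noise, and also to
Gaussian and Laplace noise. We do not treat unbounded noise, nor do we revisit Theorems~3--5
of \citet{Dal18}, which rest on Stein's lemma.

In random design, \citet{HRW26} analyze the EWA by deleting one observation and controlling
the resulting exponential tilt of the weights. In the proof of their Lemma~1, the shift of the
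mean is bounded by a variance through the mean value theorem. Our Lemma~\ref{lem:tilt} is a
relative of that estimate. It treats the two measures symmetrically and has the best possible
constant.

The remaining ingredients are classical. Flipping or resampling one coordinate produces an
exchangeable pair in the sense of \citet{Stein86}; see also \citet{Chat07}. Working with two
independent copies of a variable is the usual way of proving Chebyshev's covariance
inequality. The example behind Proposition~\ref{prop:1} exploits the known suboptimality of
selectors and of exponential weights at low temperature \citep{JRT08,LM13}.

\section{Conclusion}

The sharp oracle inequality for the EWA with bounded noise follows from the variational
property of the posterior and from one comparison between two posteriors that differ in a
single noise vector. The comparison needs neither independence nor, after resampling,
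symmetry. It gives the right temperature when $L/B_\xi$ is large. We have not determined the
smallest admissible temperature for a fixed value of $L/B_\xi$.

\section{Proofs of the theorems}\label{sec:proofs}

We set $\beta=n\tau$. The only lemma is short enough to be proved on the spot.

\begin{lemma}\label{lem:tilt}
Let $d>0$ and let $U:\calF\to\RR$ be measurable with $|U(\F)-U(\G)|\le d$ for all
$\F,\G\in\calF$. Let $P$ and $Q$ be probability measures with positive densities $f$ and $g$
with respect to $\pi_0$, such that $g/f$ is proportional to $e^{-2U}$. Then
\[
P(U)-Q(U)\le\frac{\sinh d}{d}\,\big(\Var_P(U)+\Var_Q(U)\big).
\]
\end{lemma}

\begin{proof}
Put $\Delta=U(\F)-U(\G)$ and $r=\sqrt{f(\F)f(\G)g(\F)g(\G)}$, so that
$f(\F)g(\G)=e^\Delta r$. Exchanging $\F$ and $\G$ preserves $r$ and reverses the sign of
$\Delta$. Integrating with respect to $\pi_0(d\F)\,\pi_0(d\G)$, we thus have
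\[
P(U)-Q(U)=\iint\Delta\,e^\Delta\,r=\iint\Delta\sinh(\Delta)\,r .
\]
As $\sinh(x)/x$ is even and increasing on $(0,\infty)$, we have
$\Delta\sinh\Delta\le\Delta^2\sinh(d)/d$. Bounding the geometric mean $r$ by the arithmetic
mean of $f(\F)f(\G)$ and $g(\F)g(\G)$ gives
\[
\iint\Delta^2\,r\le\frac12\iint\Delta^2f(\F)f(\G)+\frac12\iint\Delta^2g(\F)g(\G)
=\Var_P(U)+\Var_Q(U).\qedhere
\]
\end{proof}

Equality holds when $\pi_0$ is uniform on two points, $U=\pm d/2$ and $f\propto e^U$.

\begin{proof}[Proof of Theorem~\ref{th:1}]
\emph{Step 1: reduction to a covariance.}
Let $w=d\pi_n/d\pi_0$, and fix $p$ for which the expression defining $\calR_\tau$ is finite.
Kullback--Leibler divergences are nonnegative, so
\[
\int\log w\,d\pi_n\ge0,\qquad
\int\log w\,dp=\KL(p\,\|\,\pi_0)-\KL(p\,\|\,\pi_n)\le\KL(p\,\|\,\pi_0).
\]
Up to a term free of $\F$, the function $-2\tau\log w(\F)$ equals $\ell_n(\F,\Y)$. Hence
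\[
\ell_n(\hF,\Y)+V=\int\ell_n(\F,\Y)\,\pi_n(d\F)
\le\int\ell_n(\F,\Y)\,p(d\F)+2\tau\KL(p\,\|\,\pi_0).
\]
Substitute $\Y=\F^*+\bxi$, expand the squares and take expectations. The terms
$\E\|\bxi\|_F^2$ cancel and $\E[\bxi]=\mathbf 0$, so minimizing over $p$ leaves
\begin{equation}\label{eq:basic}
\E[\ell_n(\hF,\F^*)]\le\calR_\tau-\E[V]+\frac2n\,\E\langle\bxi,\hF\rangle .
\end{equation}

\emph{Step 2: flipping one sign.}
Fix $i\in[n]$. Let $\txi$ be the matrix $\bxi$ with $\bxi_i$ replaced by $-\bxi_i$, and let
$\widetilde\pi_n$ be the posterior computed from $\F^*+\txi$. With
$U(\F)=\bxi_i^\top\F_i/\beta$, we have $d\widetilde\pi_n/d\pi_n\propto e^{-2U}$. By the
Cauchy--Schwarz inequality, $|U(\F)-U(\G)|\le d:=KB_\xi L/\beta$ on $\calF$. So
Lemma~\ref{lem:tilt} applies to $P=\pi_n$ and $Q=\widetilde\pi_n$.

Replacing $\bxi$ by $\txi$, which has the same law, turns $(\pi_n,U)$ into
$(\widetilde\pi_n,-U)$. Consequently $\E[\widetilde\pi_n(U)]=-\E[\pi_n(U)]$, and the two
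variances in the lemma have the same expectation. Taking expectations in the lemma, we get
\begin{equation}\label{eq:key}
\E[\pi_n(U)]\le\frac{\sinh d}{d}\,\E[\Var_{\pi_n}(U)].
\end{equation}
Here $\pi_n(U)=\bxi_i^\top\hF_i/\beta$ and, by Cauchy--Schwarz again,
$\Var_{\pi_n}(U)\le(KB_\xi^2/\beta^2)\int\|\F_i-\hF_i\|_2^2\,\pi_n(d\F)$. Summing over $i$
gives
\[
\frac2n\,\E\langle\bxi,\hF\rangle\le\frac{2KB_\xi^2}{\beta}\,\frac{\sinh d}{d}\,\E[V]
=\kappa\,\E[V].
\]
Together with \eqref{eq:basic}, this proves \eqref{eq:main}.

Under either condition in \eqref{eq:a}--\eqref{eq:b} we have $d\le1/2$, hence
$\sinh(d)/d\le2\sinh(1/2)<3/2$ and $\kappa\le3KB_\xi^2/\beta$. This is at most $1$ in case
\eqref{eq:a} and at most $1/2$ in case \eqref{eq:b}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:2}]
By D1 and D2 the noise is centered and bounded, which is all that Step~1 used. Thus
\eqref{eq:basic} holds, and only Step~2 has to be changed.

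Fix $k$. Given $(\bxi^{(l)})_{l\ne k}$, let $\txi{}^{(k)}$ be a conditionally independent
copy of $\bxi^{(k)}$. It obeys the bound in D2, and D1 yields
\begin{equation}\label{eq:centered}
\E[\txi{}^{(k)}\mid\bxi^{(1)},\ldots,\bxi^{(m)}]=\mathbf 0 .
\end{equation}
Let $\widetilde\pi_n$ be the posterior computed from $\Y-\bxi^{(k)}+\txi{}^{(k)}$, and set
$U(\F)=\langle\bxi^{(k)}-\txi{}^{(k)},\F\rangle/(2\beta)$. Then
$d\widetilde\pi_n/d\pi_n\propto e^{-2U}$, and $|U(\F)-U(\G)|\le d:=b/\beta$ on $\calF$ by D2
and D3. Exchanging $\bxi^{(k)}$ and $\txi{}^{(k)}$ preserves the joint law of all the pieces
and turns $(\pi_n,U)$ into $(\widetilde\pi_n,-U)$. So \eqref{eq:key} holds as before.

The posterior $\pi_n$ is a function of $\bxi^{(1)},\ldots,\bxi^{(m)}$. By
\eqref{eq:centered}, the terms that are linear in $\txi{}^{(k)}$ therefore have zero mean.
It follows that $\E[\pi_n(U)]=\E\langle\bxi^{(k)},\hF\rangle/(2\beta)$ and
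\begin{align*}
\E[\Var_{\pi_n}(U)]
&=\frac1{4\beta^2}\,\E\int\big(\langle\bxi^{(k)},\F-\hF\rangle^2
+\langle\txi{}^{(k)},\F-\hF\rangle^2\big)\,\pi_n(d\F)\\
&\le\frac1{2\beta^2}\,\E\int N_k(\F-\hF)^2\,\pi_n(d\F).
\end{align*}
Inserting these relations into \eqref{eq:key}, summing over $k$ and using D3, we obtain
\[
\frac2n\,\E\langle\bxi,\hF\rangle\le\frac{2v}{\beta}\,\frac{\sinh d}{d}\,\E[V]
=\kappa\,\E[V].
\]
The first claim follows from \eqref{eq:basic}. If $\beta\ge2b$, then $d\le1/2$ and
$\kappa\le3v/\beta$, which gives the other two.
\end{proof}

\appendix

\section{Proof of Proposition~\ref{prop:1}}\label{app:A}

Choose $\rho_\varepsilon>1$ so that $\rho^{-\varepsilon}+2/\log\rho\le\varepsilon/2$ for all
$\rho\ge\rho_\varepsilon$, and put $\rho=L/B_\xi$ and $d=KB_\xi L/(n\tau)$. Take
$\F^*=\mathbf 0$ and $\bxi_i=\sigma_iB_\xi\mathbf 1_K$, where the $\sigma_i$ are independent
uniform signs. Let $\pi_0$ be uniform on
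\[
\calF=\{a\,\mathbf 1_K\be_1^\top,\ -c\,\mathbf 1_K\be_1^\top\},\qquad
a=\tfrac L2-\varepsilon B_\xi>0,\quad c=\tfrac L2+\varepsilon B_\xi .
\]
The assumptions of Theorem~\ref{th:1} are satisfied. Taking for $p$ the Dirac mass at the
first candidate shows that $\calR_\tau\le Ka^2/n+2\tau\log2$.

The posterior log-odds of the first candidate against the second are
\[
\frac{K}{2n\tau}\big\{(\sigma_1B_\xi+c)^2-(\sigma_1B_\xi-a)^2\big\}=d\,(\sigma_1+\varepsilon).
\]
So the posterior favors the first candidate if $\sigma_1=1$ and the second if $\sigma_1=-1$.
In both cases the other candidate has weight at most $q=e^{-(1-\varepsilon)d}$. Write
$\hF=\widehat f\,\mathbf 1_K\be_1^\top$. Then $\widehat f^{\,2}\ge a^2-2aLq$ if $\sigma_1=1$,
and $\widehat f^{\,2}\ge c^2-2cLq$ if $\sigma_1=-1$. Averaging the two cases gives
$\E[\widehat f^{\,2}]\ge a^2+\varepsilon B_\xi L-L^2q$. Since
$\ell_n(\hF,\F^*)=K\widehat f^{\,2}/n$, we find
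\[
\E[\ell_n(\hF,\F^*)]-\calR_\tau\ge
\frac{KB_\xi L}{n}\Big(\varepsilon-\rho q-\frac{2\log2}{d}\Big).
\]
The condition on $\tau$ reads $d\ge(\log\rho)/(1-2\varepsilon)$. It implies
$(1-\varepsilon)d\ge(1+\varepsilon)\log\rho$, whence $\rho q\le\rho^{-\varepsilon}$. It also
implies $(2\log2)/d\le2/\log\rho$. By the choice of $\rho_\varepsilon$, the expression in
parentheses is at least $\varepsilon/2$. \qed

\end{document}
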